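\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bydef}{\stackrel{\rm def}{=}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[Enveloping series and holomorphic interpolation]{Enveloping series and holomorphic interpolation of completely monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhowmik, Chatterjee and Putinar interpolate the jet of a completely monotone function of several variables by Laplace transforms of Wigner distributions, and prove that the interpolants converge on a tube domain. We give a short, self-contained proof of their theorem, for the same interpolants. On the real cone, the function and its interpolant lie between the same two consecutive Taylor polynomials. This inequality replaces the analysis of derivatives at the vertex of the tube. The companion theorem for Stieltjes--Fantappi\`e transforms reduces to a geometric series, which also nearly doubles the order of contact.
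\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Gamma\subset\R^d$ is a closed convex cone which is solid (it has interior points) and acute (it contains no line). Its dual cone is $\Gamma^*=\{x: p\cdot x\ge0\text{ for all }p\in\Gamma\}$.

\begin{definition}[Completely monotone functions]
A smooth real function $F$ on $\inte\Gamma$ is \emph{completely monotone} if $(-1)^kD_1\cdots D_kF\ge0$ whenever $k\ge 0$ and $D_1,\dots,D_k$ are derivatives along vectors of $\Gamma$.
\end{definition}

The theorems of Bernstein \cite{Bernstein} and Bochner \cite{Bochner}, in the form given by Henkin and Shananin \cite{HS}, identify these functions with the Laplace transforms of positive measures on $\Gamma^*$:
\begin{equation}\label{Eq:LT}
F(z)=\int_{\Gamma^*}e^{-z\cdot x}\,d\mu(x),\qquad z\in T_\Gamma\bydef\inte\Gamma+i\R^d .
\end{equation}
A finite measure also has a Stieltjes--Fantappi\`e transform
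\begin{equation}\label{Eq:FT}
\Phi(z,z_0)=\int_{\Gamma^*}\frac{d\mu(x)}{z_0+z\cdot x},\qquad z\in T_\Gamma,\ \re z_0>0 .
\end{equation}

Matching a finite jet of $F$ by a positive sum of exponentials is a cubature problem. The theorem of Richter and Tchakaloff (see \cite{BT}) guarantees a solution but does not compute one. Bhowmik, Chatterjee and Putinar \cite{BCP} obtain computable interpolants by allowing non-commuting matrices in place of nodes. From the jet of order $2n+1$ at $\lambda\in\inte\Gamma$ they build symmetric matrices $A_1,\dots,A_d$ and a vector $u$, and they set
\[
F_n(z)=\langle\exp(-(z-\lambda)\cdot A)u,u\rangle .
\]
Their main result \cite[Theorem 6.2]{BCP} says that $F_n$ has the prescribed jet, that it is a positive sum of exponentials on each ray of $\lambda+\Gamma$, and that $F_n\to F$ on the tube over $\lambda+\Gamma$.

The delicate part is the convergence. The $F_n$ are uniformly bounded on that tube, but $\lambda$ lies on its boundary. A boundary jet does not determine a bounded holomorphic function, as $\exp(-1/\sqrt\zeta)$ on the right half-plane shows. In \cite{BCP} the limit is identified by estimating the derivatives of all orders on complex slices, applying the Arzel\`a--Ascoli theorem up to the boundary of each slice, and continuing the resulting limits across the vertex.

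Our proof needs none of these three steps. The Taylor series of $e^{-s}$ is \emph{enveloping} for $s\ge0$, that is, $e^{-s}$ lies between any two consecutive partial sums. Positive mixtures of decaying exponentials inherit this property, and both $F$ and $F_n$ are such mixtures along each ray. Since they have the same Taylor polynomials $S_m$ at $\lambda$ for $m\le 2n+1$,
\[
F(\lambda+\omega),\ F_n(\lambda+\omega)\in[\,S_{2n+1}(\omega),\,S_{2n}(\omega)\,],\qquad\omega\in\Gamma .
\]
For small $\omega$ the interval shrinks to a point as $n\to\infty$, and Montel's theorem completes the proof. We also avoid expansions in non-commuting words by treating $(z-\lambda)\cdot A$ as a single matrix.

The interpolants, their uniform bound and the appeal to Montel's theorem come from \cite{BCP}. The other tools are classical. Compressed coordinate multipliers appear in cubature theory in \cite{Putinar,DST}, and Lemma~\ref{Lem:moments} is the moment matching property of Gaussian quadrature and Krylov methods \cite{GW,Strakos}. Enveloping series are treated in \cite[Part I, Chapter 4]{PS}; for completely monotone functions see \cite{AW}. Passing from convergence on a real set to convergence on a complex domain goes back to Stieltjes and Vitali. Our contribution is the observation that these tools suffice.

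Section~\ref{Sec:Prelim} fixes the notation and proves the one lemma we need. Section~\ref{Sec:Main} proves the theorem for Laplace transforms and then its companion \cite[Theorem 6.6]{BCP} for Stieltjes--Fantappi\`e transforms. An example and a closing remark follow. No result of \cite{BCP} is used in the proofs.

\section{Preliminaries}\label{Sec:Prelim}

\noindent\textbf{Notations:}
\begin{itemize}
\item $w\cdot x=\sum_j w_jx_j$, $w\cdot A=\sum_j w_jA_j$ and $|x|=\sum_j|x_j|$.
\item $T_{\lambda+\Gamma}=\lambda+T_\Gamma$ and $T_{\Gamma\times\R_+}=T_\Gamma\times\{\re z_0>0\}$.
\item Real matrices act on complex vectors, and inner products are linear in the first variable. PSD means positive semi-definite.
\item All measures are positive and, to avoid trivialities, non-zero.
\end{itemize}

\subsection{Completely monotone functions}
A measure $\mu$ on $\Gamma^*$ has \emph{moderate growth} if \eqref{Eq:LT} converges for all $z\in\inte\Gamma$. Then $F$ is holomorphic in $T_\Gamma$.

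Given $\lambda\in\inte\Gamma$, choose $\varepsilon>0$ with $\lambda-\varepsilon\sigma\in\inte\Gamma$ for all $\sigma\in\{\pm1\}^d$. Since $|x|=\max_\sigma\sigma\cdot x$, we have $\lambda\cdot x\ge\varepsilon|x|$ on $\Gamma^*$, and $e^{\varepsilon|x|}$ is integrable against $e^{-\lambda\cdot x}d\mu$. So the latter measure has all moments, and by dominated convergence
\begin{equation}\label{Eq:Taylor}
F(\lambda+w)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\Gamma^*}(w\cdot x)^ke^{-\lambda\cdot x}\,d\mu(x),\qquad w\in\C^d,\ |w|\le\varepsilon .
\end{equation}

\subsection{Symmetric matrix tuples and Wigner distributions}
Let $A=(A_1,\dots,A_d)$ be real symmetric matrices and let $u$ be a vector. For symmetric $S$ and $T$, Lie's product formula gives $e^{-S-iT}=\lim_m(e^{-S/m}e^{-iT/m})^m$. The factors $e^{-iT/m}$ are unitary and $\|e^{-S/m}\|^m=\|e^{-S}\|$. Hence
\begin{equation}\label{Eq:Lie}
\|e^{-w\cdot A}\|\le\|e^{-(\re w)\cdot A}\|,\qquad w\in\C^d .
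\end{equation}
In particular, the entire function $\langle e^{-w\cdot A}u,u\rangle$ is bounded by $Ce^{R|\re w|}$ for some constants $C,R$, so it has exponential type. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hormander}, an entire function with such a bound is the Laplace transform of a unique compactly supported distribution:
\[
\langle e^{-w\cdot A}u,u\rangle=(\mathcal W_u(A)(\xi),\,e^{-w\cdot\xi}).
\]
For imaginary $w$ this is the usual definition of the \emph{Wigner distribution} $\mathcal W_u(A)$; see \cite{Anderson,SW}. As in the construction of \cite{BCP}, the transform will be centered at $\lambda$, so that $w=z-\lambda$.

\subsection{Compressed multipliers}\label{Sub:Compress}
Let $\nu$ be a finite measure, and let $y=(y_1,\dots,y_d)$ be real functions such that every polynomial in $y$ belongs to $L^2(\nu)$. Let $H_n\subset L^2(\nu)$ consist of the polynomials in $y$ of degree at most $n$. Its dimension is at most $\binom{n+d}{d}$. Let $P$ be the orthogonal projection onto $H_n$.

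For an affine function $b$ of $y$ with complex coefficients, define $M_b$ on $H_n$ by $M_bf=P(bf)$. Equivalently,
\begin{equation}\label{Eq:form}
\langle M_bf,g\rangle=\int bf\bar g\,d\nu,\qquad f,g\in H_n .
\end{equation}
Thus $M_b$ is linear in $b$, $M_1=I$ and $M_b^*=M_{\bar b}$. For real $b$, the matrix of $M_b$ in an orthonormal basis of real polynomials is real symmetric. It is PSD if $b\ge0$.

\begin{lemma}\label{Lem:moments}
For $0\le k\le2n+1$ we have $\langle M_b^k1,1\rangle=\int b^k\,d\nu$.
\end{lemma}

\begin{proof}
Write $k=2j+r$ with $j\le n$ and $r\in\{0,1\}$. Since $1,b,\dots,b^j\in H_n$, we have $M_b^j1=b^j$, and likewise $(M_b^*)^j1=\bar b^{\,j}$. Therefore $\langle M_b^k1,1\rangle=\langle M_b^rb^j,\bar b^{\,j}\rangle=\int b^k\,d\nu$ by \eqref{Eq:form}.
\end{proof}

\section{Interpolation and approximation via enveloping and geometric series}\label{Sec:Main}

\subsection{Interpolation of Laplace transforms}
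Following \cite{BCP}, we call $G$ a \emph{directional exponential sum} on $\lambda+\Gamma$ if for each $\omega\in\Gamma$ there are finitely many numbers $c_i,\gamma_i\ge0$ with $G(\lambda+t\omega)=\sum_ic_ie^{-t\gamma_i}$ for all $t\ge0$.

\begin{theorem}[{Bhowmik, Chatterjee, Putinar \cite[Theorem 6.2]{BCP}}]\label{Thm:Laplace}
Let $F$ be the Laplace transform of a measure $\mu$ of moderate growth on $\Gamma^*$, and let $\lambda\in\inte\Gamma$. For each $n\ge0$ there are a $d$-tuple $A=A^{(n)}$ of real symmetric matrices, of size at most $\binom{n+d}{d}$, and a real vector $u=u_n$ such that
\[
F_n(z)\bydef(\mathcal W_u(A)(\xi),\,e^{-(z-\lambda)\cdot\xi})=\langle e^{-(z-\lambda)\cdot A}u,u\rangle,
\]
an entire function of exponential type, has the following properties.
\begin{itemize}
\item[(i)] The Taylor coefficients of $F_n$ and $F$ at $\lambda$ agree up to order $2n+1$.
\item[(ii)] $F_n$ is a directional exponential sum on $\lambda+\Gamma$.
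\item[(iii)] $|F_n|\le F(\lambda)$ on $T_{\lambda+\Gamma}$.
\item[(iv)] $F_n\to F$ uniformly on compact subsets of $T_{\lambda+\Gamma}$.
\end{itemize}
\end{theorem}

\begin{proof}
In Subsection~\ref{Sub:Compress} take $d\nu=e^{-\lambda\cdot x}d\mu$ and $y=x$. Put $A_j=M_{x_j}$ and $u=1$. Then $w\cdot A=M_{w\cdot x}$, so
\begin{equation}\label{Eq:two}
\begin{gathered}
\omega\cdot A\ \text{ is PSD}\qquad(\omega\in\Gamma),\\
\langle(w\cdot A)^ku,u\rangle=\int(w\cdot x)^k\,d\nu\qquad(w\in\C^d,\ 0\le k\le2n+1).
\end{gathered}
\end{equation}

\step{Matching the jet:} The homogeneous term of degree $k$ in $F_n(\lambda+w)$ is $\frac{(-1)^k}{k!}\langle(w\cdot A)^ku,u\rangle$. By \eqref{Eq:two}, it equals the corresponding term of \eqref{Eq:Taylor} when $k\le2n+1$.

\step{Directional sums:} For $\omega\in\Gamma$, let $e_i$ be an orthonormal eigenbasis of $\omega\cdot A$, with eigenvalues $\gamma_i\ge0$, and put $c_i=|\langle u,e_i\rangle|^2$. Then $F_n(\lambda+t\omega)=\sum_ic_ie^{-t\gamma_i}$.

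\step{The uniform bound:} If $\re w\in\Gamma$, then $\|e^{-w\cdot A}\|\le1$ by \eqref{Eq:Lie}. Hence $|F_n(\lambda+w)|\le\|u\|^2=F(\lambda)$.

\step{Convergence:} Taylor's formula with Lagrange's remainder gives
\[
\sum_{k=0}^{2n+1}\frac{(-s)^k}{k!}\ \le\ e^{-s}\ \le\ \sum_{k=0}^{2n}\frac{(-s)^k}{k!},\qquad s\ge0 .
\]
Fix $\omega\in\Gamma$. Putting $s=\omega\cdot x$ and integrating against $\nu$, we get two bounds for $F(\lambda+\omega)$. Putting $s=\gamma_i$ and summing with the weights $c_i$, we get two bounds for $F_n(\lambda+\omega)$. They are the same two bounds, because \eqref{Eq:two} says that $\sum_ic_i\gamma_i^k=\int(\omega\cdot x)^kd\nu$ for $k\le2n+1$. Consequently
\[
|F_n(\lambda+\omega)-F(\lambda+\omega)|\le\int\frac{(\omega\cdot x)^{2n+1}}{(2n+1)!}\,d\nu\le2^{-2n-1}\int e^{2\omega\cdot x}\,d\nu .
\]
The last integral equals $F(\lambda-2\omega)<\infty$ when $\omega$ lies in
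\[
U=\{\omega\in\inte\Gamma:\ \lambda-2\omega\in\inte\Gamma\},
\]
an open subset of $\R^d$ containing $\lambda/4$. Thus $F_n\to F$ on $\lambda+U$.

By (iii) and Montel's theorem, $(F_n)$ is a normal family in $T_{\lambda+\Gamma}$. Any subsequential limit agrees with $F$ on $\lambda+U$, so it has the same Taylor series as $F$ at the interior point $5\lambda/4$. The tube is connected, so the limit is $F$. Therefore the whole sequence converges to $F$, uniformly on compact sets.
\end{proof}

\begin{remark}
Multiplication by $e^{-\lambda\cdot x/2}$ is a unitary map from $L^2(\nu)$ onto $L^2(\mu)$ which carries $H_n$, $A$ and $u$ to the space, tuple and vector used in \cite{BCP}. So the $F_n$ are exactly the interpolants of that paper. By \eqref{Eq:form}, $F_n$ depends only on the jet of $F$ of order $2n+1$ at $\lambda$.
\end{remark}

\subsection{Interpolation of Stieltjes--Fantappi\`e transforms}
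Now let $\mu$ be finite. A projective change of variables makes the multipliers bounded. On $\Gamma^*$ put
\[
y_0=\frac1{1+\lambda\cdot x},\qquad y=y_0x,\qquad d\nu=y_0\,d\mu .
\]
The functions $y_j$ are bounded because $\lambda\cdot x\ge\varepsilon|x|$, and $y_0=1-\lambda\cdot y$. For $(z,z_0)\in T_{\Gamma\times\R_+}$, the function $b=z_0y_0+z\cdot y$ is thus affine in $y$, and \eqref{Eq:FT} becomes $\Phi(z,z_0)=\int b^{-1}d\nu$.

We apply Subsection~\ref{Sub:Compress} to this $\nu$ and $y$. The matrix $B=M_{y_0}$ is positive definite, since $y_0>0$. Put $A_j=B^{-1/2}M_{y_j}B^{-1/2}$ and $v=B^{-1/2}1$. Then $M_b=B^{1/2}(z_0+z\cdot A)B^{1/2}$, and we define the rational function
\[
\Phi_n(z,z_0)\bydef\langle(z_0+z\cdot A)^{-1}v,v\rangle=\langle M_b^{-1}1,1\rangle .
\]

\begin{theorem}[{cf.\ \cite[Theorem 6.6]{BCP}}]\label{Thm:SF}
Let $\Phi$ be the Stieltjes--Fantappi\`e transform of a finite measure on $\Gamma^*$, and let $\lambda\in\inte\Gamma$. The functions $\Phi_n$, $n\ge0$, have the following properties.
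\begin{itemize}
\item[(i)] $\Phi_n$ is in the Herglotz--Nevanlinna class of $T_{\Gamma\times\R_+}$: it is holomorphic there and $\re\Phi_n\ge0$.
\item[(ii)] $\Phi_n$ is a directional Stieltjes sum: for each $\omega\in\Gamma$ there are finitely many $c_i,\gamma_i\ge0$ with $\Phi_n(t\omega,z_0)=\sum_ic_i/(z_0+t\gamma_i)$ for $t\ge0$ and $\re z_0>0$.
\item[(iii)] The Taylor coefficients of $\Phi_n$ and $\Phi$ at $(\lambda,1)$ agree up to order $2n+1$.
\item[(iv)] $\Phi_n\to\Phi$ uniformly, at a geometric rate, on each compact subset of $T_{\Gamma\times\R_+}$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\omega\in\Gamma$, the matrix $\omega\cdot A$ is PSD because $\omega\cdot y\ge0$. Diagonalizing it gives (ii). It also follows that $z_0+z\cdot A$ has positive definite real part on the tube. So it is invertible, and its inverse has positive definite real part, which gives (i).

Suppose that $\tau>0$ and $|1-\tau b|\le q<1$ on $\Gamma^*$. Then $\|M_{1-\tau b}\|\le q$, and
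\[
b^{-1}=\tau\sum_{k\ge0}(1-\tau b)^k,\qquad M_b^{-1}=\tau\sum_{k\ge0}M_{1-\tau b}^{\,k}.
\]
By Lemma~\ref{Lem:moments}, the terms with $k\le2n+1$ contribute equally to $\Phi$ and to $\Phi_n$. As $\nu$ has mass $\Phi(\lambda,1)$, we obtain
\begin{equation}\label{Eq:rate}
|\Phi(z,z_0)-\Phi_n(z,z_0)|\le2\tau\,\Phi(\lambda,1)\,\frac{q^{2n+2}}{1-q}.
\end{equation}

Since $b-1=(z_0-1)y_0+(z-\lambda)\cdot y$, near $(\lambda,1)$ we may take $\tau=1$ and $q=O(|z_0-1|+|z-\lambda|)$. Then \eqref{Eq:rate} gives (iii).

On a compact subset of the tube there are constants $0<\delta<C$ with $\re z_0\ge\delta$, $\re z-\delta\lambda\in\Gamma$ and $|b|\le C$. Hence $\re b\ge\delta(y_0+\lambda\cdot y)=\delta$. With $\tau=\delta/C^2$ we get
\[
|1-\tau b|^2\le1-2\tau\delta+\tau^2C^2=1-\delta^2/C^2<1,
\]
and \eqref{Eq:rate} gives (iv).
\end{proof}

\begin{remark}
The map $f\mapsto y_0B^{-1/2}f$ is an isometry of $H_n$ onto the subspace of $L^2(\mu)$ called $L_{n+1}$ in \cite{BCP}. It carries $A_j$ to the compression of multiplication by $x_j$, and $v$ to the projection of $1$. So our $\Phi_{n-1}$ is the $n$-th interpolant of \cite{BCP}. Its order of contact is thus at least $2n-1$, where order $n$ was stated. A geometric rate is derived in \cite[Remark 6.7]{BCP} from the pluricomplex Green function.
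\end{remark}

\section{An example: the Lorentz cone}

Take $\Gamma=\Gamma^*=\{x\in\R^3:x_1\ge(x_2^2+x_3^2)^{1/2}\}$, $d\mu=dx/2\pi$ and $\lambda=(1,0,0)$, as in \cite[Section 9.3]{BCP} up to normalization. Then $F(z)=(z_1^2-z_2^2-z_3^2)^{-3/2}$. The functions $1$, $(x_1-3)/\sqrt3$, $x_2/\sqrt3$, $x_3/\sqrt3$ form an orthonormal basis of $H_1$, in which
\[
w\cdot A=\begin{pmatrix}
3w_1&\sqrt3\,w_1&\sqrt3\,w_2&\sqrt3\,w_3\\
\sqrt3\,w_1&5w_1&2w_2&2w_3\\
\sqrt3\,w_2&2w_2&5w_1&0\\
\sqrt3\,w_3&2w_3&0&5w_1
\end{pmatrix}.
\]
On the axis of the cone,
\[
F(1+t,0,0)=(1+t)^{-3},\qquad F_1(1+t,0,0)=\tfrac34e^{-2t}+\tfrac14e^{-6t}.
\]
For every $t\ge0$, both lie between $1-3t+6t^2-10t^3$ and $1-3t+6t^2$.

\section{Concluding remarks}

\begin{remark}
Parts (i)--(iv) of Theorem~\ref{Thm:Laplace} were deduced from \eqref{Eq:two} alone, so they hold for any symmetric tuples satisfying \eqref{Eq:two}. For instance, let $d\nu=e^{-\lambda\cdot x}d\mu$. The Richter--Tchakaloff theorem \cite{BT} provides finitely many nodes $x^{(i)}\in\Gamma^*$ and weights $m_i>0$ with $\sum_im_ip(x^{(i)})=\int p\,d\nu$ for all polynomials $p$ of degree at most $2n+1$. The diagonal matrices $A_j=\operatorname{diag}(x^{(i)}_j)$ and the vector $u=(\sqrt{m_i})$ then satisfy \eqref{Eq:two}.

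These matrices commute, so $F_n(z)=\langle e^{-z\cdot A}u',u'\rangle$ with $u'=e^{\lambda\cdot A/2}u$. Hence (i)--(iv) can also be achieved by Laplace transforms of Wigner distributions centered at the origin. This variant gives up the explicit construction and the bound $\binom{n+d}{d}$ on the size.
\end{remark}

\end{document}
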